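\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\fuc{Fu\v c\'\i k\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\M{\mathcal{M}}
\newcommand\Q{\mathcal{Q}}
\newcommand\bc{\mathbf{c}}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[A Fredholm alternative for jumping nonlinearities]
{A Fredholm alternative for elliptic problems with jumping nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

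\begin{abstract}
Let $\Om\subset\R^N$ be a bounded domain. We study the problem
\begin{equation}\tag{1}
-\Delta u=f(u)+h,\quad u\in H^1_0(\Om),
\end{equation}
where $h\in L^2(\Om)$, $f$ is continuous, and $f(s)/s$ has limits $a$ and $b$ at $+\infty$ and $-\infty$. The limits exceed the first eigenvalue, and $(a,b)$ lies off the \fuc spectrum. For $N=1$, the Leray--Schauder degree decides whether (1) is solvable for every $h$.

We determine what replaces the degree when $N\ge3$. There is an explicit cone $\K(a,b)\subset H^1_0(\Om)$ such that (1) is solvable for all such $f$ and $h$ if and only if $\K(a,b)$ is not contractible. If it is contractible then, for an open dense set of $f$, some smooth $h$ admits no solution and some other $h$ admits at least two. When $a$ and $b$ exceed the second eigenvalue, the criterion is that some critical group is non-zero. In general the fundamental group also matters: the homotopy type of every finite complex occurs, and there are smooth domains on which the degree and all the critical groups vanish although (1) is always solvable.
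\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be a bounded, connected, open set. The subject of this paper is the problem
\begin{equation}\label{orig.eq}
-\Delta u=f(u)+h,\quad u\in H^1_0(\Om),
\end{equation}
where $h\in L^2(\Om)$ and $f:\R\to\R$ is continuous, with finite limits
\begin{equation}\label{limits.eq}
a=\lim_{s\to\infty}\frac{f(s)}s,\qquad b=\lim_{s\to-\infty}\frac{f(s)}s .
\end{equation}
When $a\ne b$ the nonlinearity is called \emph{jumping}.

Large solutions of \eqref{orig.eq} are governed by the equation
\begin{equation}\label{fuc.eq}
-\Delta u=au^+-bu^-,\quad u\in H^1_0(\Om),
\end{equation}
where $u^\pm=\max\{\pm u,0\}$. The pairs $(a,b)$ for which \eqref{fuc.eq} has a non-trivial solution form the \emph{\fuc spectrum} $\Sigma_F$. Equivalently, $(a,b)\in\Sigma_F$ when $\la=1$ is a \emph{half-eigenvalue} of $-\Delta u=\la(au^+-bu^-)$. Off $\Sigma_F$ the solutions of \eqref{orig.eq} satisfy an a priori bound, and the problem has a Leray--Schauder degree. \fuc \cite{FUC1} and Dancer \cite{DAN1} introduced this spectrum in order to answer the following question: for which $(a,b)$ do the limits \eqref{limits.eq} guarantee that \eqref{orig.eq} has a solution for every $h$?

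In one dimension the answer, off $\Sigma_F$, is a nonlinear Fredholm alternative. Either the degree is $\pm1$ and there is a solution for every $h$, or the degree is $0$ and there is no solution for some $h$ and at least two for others. See \cite{DAN1,RYN} for separated boundary conditions. Genoud and Rynne \cite[Theorems 3.9 and 7.1]{GR}, whose paper is our starting point, proved the alternative for multi-point conditions. Their non-solvability proof is a shooting argument, which has no counterpart for partial differential equations.

In higher dimensions even the description of $\Sigma_F$ is largely open, see \cite{MP}. Sufficient conditions for solvability are known: it is enough that the degree, the homotopy index or a critical group be non-trivial. These invariants have been studied in particular in the so-called type~(II) regions between \fuc curves, see \cite{DAN2,DAN3,DAN4,PS,SCH}. Non-solvability above the first eigenvalue is known in special situations, notably near a simple eigenvalue, see \cite{GK,RUF} and also \cite{BFS}. We know of no earlier condition which is both necessary and sufficient.

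We obtain such a condition for every bounded domain of dimension $N\ge3$ and every $(a,b)\notin\Sigma_F$. It says that a certain cone $\K(a,b)$, on which the energy of \eqref{fuc.eq} is negative, is not contractible. No information about the structure of $\Sigma_F$ is needed. We also show that the condition cannot be expressed through the degree, or even through the critical groups.

\begin{remark}\label{scope.rem}
Sufficiency is proved for all $N$. The proof of necessity embeds a complete graph in $\Om$, and so leaves the case $N=2$ open. Pairs $(a,b)\in\Sigma_F$ are not considered.
\end{remark}

The paper is arranged as follows. Section~\ref{prelim.sec} contains definitions and a compactness lemma, and the results are stated in Section~\ref{results.sec}. In Section~\ref{cont.sec} we show that non-solvability is preserved along paths of non-resonant equations. Section~\ref{network.sec} treats finite networks. We use the $h$-cobordism theorem to deform a network with a contractible cone into one with no equilibrium, and we show how to reproduce networks inside $\Om$. The alternative is proved in Section~\ref{proof.sec}, and the remaining results in Section~\ref{proof2.sec}.

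\section{Preliminary definitions and results}\label{prelim.sec}

\subsection{Function spaces and notation}

We write $H=H^1_0(\Om)$, with norm $\|u\|=|\nabla u|_2$, where $|\cdot|_2$ is the norm of $L^2=L^2(\Om)$. Solutions are weak solutions in $H$. The Dirichlet eigenvalues are $\la_1<\la_2\le\dots$, and $\phi>0$ is the first eigenfunction, with $|\phi|_2=1$. We fix a smooth function $\zeta:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The symbol $\simeq$ denotes homotopy equivalence. The empty set is not contractible.

Put $g(s)=as^+-bs^-$. Let $\F(a,b)$ be the set of continuous functions satisfying \eqref{limits.eq}, with the metric $\sup_s|f_1(s)-f_2(s)|/(1+|s|)$. The set $g+C_c^\infty(\R)$ is dense in $\F(a,b)$.

\subsection{The cone $\K(a,b)$}\label{cone.sec}

Suppose that $a,b>\la_1$. Let $\psi(s)=g(s)-\la_1s$, and define
$$
J(u)=\frac12\int_\Om|\nabla u|^2-a(u^+)^2-b(u^-)^2,\qquad
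\ell(u)=\int_\Om\phi\,\psi(u),
$$
$$
\M=\{u\in H:\ell(u)=0\},\qquad \K=\K(a,b)=\{u\in\M:J(u)<0\}.
$$
A constraint of the form $\M$ was used by de Figueiredo and Gossez \cite{FG} to construct the first non-trivial \fuc curve. With $\mu=\min\{a,b\}-\la_1>0$, we have
\begin{equation}\label{ell.eq}
\frac{d}{ds}J(u+s\phi)=-\ell(u+s\phi),\qquad
\ell(v)-\ell(u)\ge\mu\int_\Om\phi\,(v-u)\quad\text{if } v\ge u .
\end{equation}
Thus each line $u+\R\phi$ meets $\M$ exactly once, at the point where $J$ is largest on that line. This identifies $\M$ with $H/\R\phi$, and $\K$ with the open set where $\widetilde J(u):=\max_sJ(u+s\phi)$ is negative.

\subsection{Non-resonant triples}

A \emph{triple} is an element $\bc=(\sigma,\alpha,\beta)$ of $L^\infty(\Om)^3$ with $\sigma\ge1$. We put
$$
L_\bc u=-\operatorname{div}(\sigma\nabla u)-\alpha u^++\beta u^-,
$$
and call $\bc$ \emph{non-resonant} if $L_\bc u=0$ has only the trivial solution.

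A Carath\'eodory function $p(x,s)$ is \emph{sublinear} if for each $\ep>0$ there is $k\in L^2$ with $|p(x,s)|\le\ep|s|+k(x)$. It is \emph{simple} if it has the form $\sum_k\chi_{\Om_k}(x)p_k(s)$, where the sets $\Om_k$ form a finite measurable partition of $\Om$ and $p_k\in C_c^\infty(\R)$. A non-resonant triple is \emph{obstructed} if there is a sublinear $p$ for which
\begin{equation}\label{pert.eq}
L_\bc u=p(x,u)
\end{equation}
has no solution.

\begin{lemma}\label{compact.lem}
Let $\bc$ be non-resonant. There are $\gamma,\ep_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\|L_\bc u\|_{H^{-1}}\ge\gamma\|u\|$ for all $u\in H$.
\item[(b)] Let $p_j$ be Carath\'eodory functions with $|p_j(x,s)|\le\ep_0|s|+k(x)$ for a fixed $k\in L^2$, and let $p_j(x,\cdot)\to p(x,\cdot)$ locally uniformly for a.e.\ $x$. If \eqref{pert.eq} has no solution then, for large $j$, neither has $L_\bc u=p_j(x,u)$.
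\item[(c)] If $\bc$ is obstructed, then \eqref{pert.eq} has no solution for some simple $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\|u_j\|=1$ and $L_\bc u_j\to0$. A subsequence converges in $L^2$, and hence in $H$, to a non-trivial solution of $L_\bc u=0$, which is impossible.

(b) If $\ep_0$ is small then, by (a), solutions $u_j$ of $L_\bc u=p_j(x,u)$ are bounded in $H$. A subsequence converges weakly in $H$, and a.e.\ with a majorant in $L^2$. Its limit solves \eqref{pert.eq}.

(c) Let $p$ be sublinear, with \eqref{pert.eq} unsolvable. The map $x\mapsto p(x,\cdot)\in C[-j,j]$ is measurable. Off a set of measure less than $2^{-j}$, it is within $1/j$ of a measurable map taking finitely many values, all smooth. Extend this map by zero and multiply it by $\zeta(s/j)$. We obtain simple functions $p_j$, with $|p_j|\le|p|+1$, to which (b) applies.
\end{proof}

\section{Solvability and non-solvability}\label{results.sec}

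\subsection{The alternative}

Our main result is the following.

\begin{thm}\label{main.thm}
Suppose that $a,b>\la_1$ and $(a,b)\notin\Sigma_F$.

\noindent{\rm(A)} If $\K(a,b)$ is not contractible, then \eqref{orig.eq} has a solution for every $f\in\F(a,b)$ and every $h\in L^2$.

\noindent{\rm(B)} If $\K(a,b)$ is contractible and $N\ge3$, then for every $f$ in an open dense subset of $\F(a,b)$:
\begin{enumerate}
\item[(a)] there exists $h\in C_c^\infty(\Om)$ for which \eqref{orig.eq} has no solution;
\item[(b)] there exists $h\in L^2$ for which \eqref{orig.eq} has at least two solutions.
\end{enumerate}
\end{thm}

\begin{remark}
The other pairs off $\Sigma_F$ are classical. The lines $a=\la_1$ and $b=\la_1$ lie in $\Sigma_F$. If $a,b<\la_1$, a solution is found by minimisation. If $\la_1$ lies strictly between $a$ and $b$, testing \eqref{orig.eq} with $\phi$ shows that some $h$ admits no solution. So, for $N\ge3$, the question in the introduction is answered at every point off $\Sigma_F$.
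\end{remark}

\begin{remark}
Part (A) is proved for $-\Delta u=g(u)+p(x,u)$ with any sublinear $p$. Part (B), unlike its one-dimensional counterpart, makes no assertion about an individual $f$, such as $f=g$. By Lemma~\ref{dual.lem} below, the homotopy type of $\K(a,b)$ is constant on each component of $(\la_1,\infty)^2\setminus\Sigma_F$. In particular, which case occurs does not change within a gap between half-eigenvalues.
\end{remark}

\subsection{Critical groups and the degree}

Let $J^0=\{J\le0\}$. For $(a,b)\notin\Sigma_F$, the critical groups of $J$ at $0$ are $C_q(J,0)=H_q(J^0,J^0\setminus\{0\})$, with integer coefficients. We will see in Section~\ref{proof2.sec} that, for $a,b>\la_1$,
\begin{equation}\label{groups.eq}
C_q(J,0)\cong\widetilde H_{q-2}(\K),
\end{equation}
where $\widetilde H_{-1}(\emptyset)=\mathbb Z$. By the Poincar\'e--Hopf formula \cite{LLL}, the degree is therefore $\chi(\K)-1$. Above the second eigenvalue, the known sufficient condition for solvability turns out to be necessary.

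\begin{cor}\label{groups.cor}
Suppose that $N\ge3$, $a,b>\la_2$ and $(a,b)\notin\Sigma_F$. Then \eqref{orig.eq} is solvable for all $f\in\F(a,b)$ and $h\in L^2$ if and only if $C_q(J,0)\ne0$ for some $q$.
\end{cor}

The hypothesis $a,b>\la_2$ cannot be weakened to $a,b>\la_1$, because of the next result.

\begin{thm}\label{universal.thm}
Let $N\ge3$ and let $X$ be a non-empty finite simplicial complex. There exist a smooth bounded domain $\Om\subset\R^N$ and $a,b>\la_1$ such that $(a,b)\notin\Sigma_F$ and $\K(a,b)\simeq X$.
\end{thm}

\begin{ex}\label{poincare.ex}
Let $X$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic, but not simply connected. On the corresponding domain the degree and all the critical groups vanish. Nevertheless \eqref{orig.eq} is solvable for every $h\in L^2$ and every $f\in\F(a,b)$, including $f=g$.
\end{ex}

\begin{remark}
\fuc \cite{FUC2} raised the question of how the degree is related to the solutions of equations with jumping nonlinearities, and \v Svarc \cite{SV1,SV2} studied it for finite-dimensional operators. For the Dirichlet Laplacian with $N\ge3$, Theorem~\ref{universal.thm} shows that the degree can be any integer, and Example~\ref{poincare.ex} shows that degree zero does not imply non-solvability.
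\end{remark}

\section{Continuation}\label{cont.sec}

\subsection{Paths of triples}

\begin{prop}\label{path.prop}
Let $\bc_t=(\sigma_t,\alpha_t,\beta_t)$, $t\in[0,1]$, be a continuous path of non-resonant triples, with $\sigma_0\equiv1$. If $\bc_1$ is obstructed, then so is $\bc_0$.
\end{prop}

\begin{proof}
We first reduce to the case $\sigma_t\equiv1$. Extend $\sigma_t$ by $1$ outside $\Om$, let $\sigma_t^j$ be its mollification at scale $1/j$, and put $\bc_t^j=(\sigma_t^j,\alpha_t,\beta_t)$. If $t_j\to t$, then $\sigma^j_{t_j}\nabla v\to\sigma_t\nabla v$ in $L^2$ for each $v\in H$. Hence non-trivial solutions for $\bc_{t_j}^j$, normalised in $L^2$, would accumulate at a non-trivial solution for $\bc_t$. So, for large $j$, all the triples $\bc_t^j$ are non-resonant.

Let $p$ be simple, with $L_{\bc_1}u=p(x,u)$ unsolvable. Solutions of $L_{\bc_1^j}u=p(x,u)$, for a sequence $j\to\infty$, would accumulate at a solution of that equation if they were bounded in $L^2$. Otherwise, after normalisation, they would accumulate at a non-trivial solution of $L_{\bc_1}u=0$. So $\bc_1^j$ is obstructed for large $j$.

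For smooth $\sigma$ and $v=\sigma^{1/2}u$ we have the Liouville transformation
\begin{equation}\label{liouville.eq}
-\operatorname{div}(\sigma\nabla u)=\sigma^{1/2}(-\Delta v+Vv),\qquad V=\sigma^{-1/2}\Delta\sigma^{1/2}.
\end{equation}
It replaces $(\sigma,\alpha,\beta)$ by $(1,\alpha/\sigma-V,\beta/\sigma-V)$, and preserves non-resonance and obstruction. Applied to $\bc_t^j$, with $j$ large and fixed, it gives a continuous path which starts at $\bc_0$ and has $\sigma_t\equiv1$.

It remains to show that obstruction is locally constant among non-resonant triples with $\sigma\equiv1$. Let $\bc$ be such a triple, and let $\bc',\bc''$ be two more, within $\ep_0$ of $\bc$. Write $g',g''$ for their nonlinearities $\alpha s^+-\beta s^-$. Suppose that $-\Delta u=g'(x,u)+p(x,u)$ has no solution, with $p$ simple. By Lemma~\ref{compact.lem}(b), applied to $\bc$, the equation
$$
-\Delta u=g''(x,u)+\zeta(u/r)\bigl(g'(x,u)-g''(x,u)\bigr)+p(x,u)
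$$
has no solution for large $r$. The last two terms are bounded, so $\bc''$ is obstructed.
\end{proof}

\subsection{Homogeneous functionals}

For a Hilbert space $Y$, let $\Q(Y)$ be the space of functions on $Y$ which are positively homogeneous of degree two and have a Lipschitz gradient. We give it the norm $\sup_{|y|=1}|\nabla F(y)|$. Call $F\in\Q(Y)$ \emph{regular} if $\inf_{|y|=1}|\nabla F(y)|>0$. In finite dimensions this means that $F$ has no non-zero critical point. By Euler's identity, it also means that $0$ is a regular value of $F$ on the unit sphere.

\begin{lemma}\label{isotopy.lem}
The regular elements of $\Q(Y)$ form an open set, on which the homotopy type of $\{F<0\}$ is locally constant.
\end{lemma}

\begin{proof}
Openness is clear. Let $F_1$ be close to a regular $F_0$, and put $F_t=(1-t)F_0+tF_1$. The vector field $(F_0-F_1)\nabla F_t/|\nabla F_t|^2$ is locally Lipschitz on $Y\setminus\{0\}$ and bounded by $C|y|$. Since $F_t(y(t))$ is constant along its trajectories, its flow carries $\{F_0<0\}$ homeomorphically onto $\{F_1<0\}$.
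\end{proof}

\subsection{Approximation of the operator}\label{dual.sec}

Let $Z\subset L^2$ be either $L^2(\Om')$, for an open set $\Om'\subset\Om$, or the span of the characteristic functions of finitely many disjoint sets. Let $\cL$ be a positive definite self-adjoint operator in $Z$ with compact inverse. We extend the inverse by zero on $Z^\perp$, and call it $T$. Suppose that the first eigenvalue $\la$ of $\cL$ is simple and that $\la<\min\{a,b\}$.

We define $J$, $\psi$, $\M$ and $\K=\K(\cL,a,b)$ as in Section~\ref{cone.sec}, using the quadratic form $q$ and the first eigenpair $(\la,\phi)$ of $\cL$. We say that $(\cL,a,b)$ is non-resonant if $\cL u=g(u)$ has only the trivial solution. Neither this property nor $\K$ changes if the same increasing affine map is applied to $\cL$, $a$ and $b$.

We use a dual functional, in the manner of Clarke and Ekeland \cite{CE}. Let
$$
\Psi(s)=\tfrac12s\psi(s),\qquad \Psi^*(s)=\frac{(s^+)^2}{2(a-\la)}+\frac{(s^-)^2}{2(b-\la)} .
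$$
On $Y=\{w\in L^2:\int w\phi=0\}$ put $R=T(I-\la T)^{-1}$, and define $D\in\Q(Y)$ by
$$
D(w)=\int_\Om\Psi^*(w)-\frac12\int_\Om wRw .
$$

\begin{lemma}\label{dual.lem}
\begin{enumerate}
\item[(a)] $\K\simeq\{w\in Y\cap Z:D(w)<0\}\simeq\{w\in Y:D(w)<0\}$.
\item[(b)] $(\cL,a,b)$ is non-resonant if and only if $D$ is regular. In that case the restriction of $D$ to $Y\cap Z$ is also regular.
\item[(c)] Let $(\cL,a,b)$ be non-resonant. Let $\cL_j$ be positive definite operators with compact inverses, in spaces $Z_j$ of the above kind, such that $T_j\to T$ in norm, and let $(a_j,b_j)\to(a,b)$. For large $j$, $(\cL_j,a_j,b_j)$ satisfies the above assumptions, is non-resonant, and has $\K(\cL_j,a_j,b_j)\simeq\K(\cL,a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u$ in the form domain and $w\in Y\cap Z$, put
$$
\mathcal E(u,w)=\tfrac12\bigl(q(u)-\la|u|_2^2\bigr)-\int_\Om uw+\int_\Om\Psi^*(w).
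$$
This depends only on $u$ modulo $\phi$, and it is convex in each variable. For $u\in\M$, its minimum in $w$ is $J(u)$, attained at $w=\psi(u)\in Y\cap Z$. For fixed $w$, its minimum in $u$ is $D(w)$, attained at $u=Rw$. Linear homotopies in one variable therefore retract $\{\mathcal E<0\}$ onto a graph over $\K$, and also onto a graph over $\{D<0\}\cap Z$.

For the second equivalence, move $w$ linearly to its orthogonal projection on $Z$. This leaves $\int wRw$ unchanged and, by Jensen's inequality, does not increase $\int\Psi^*(w)$.

(b) A point $w\in Y$ is critical for $D$ exactly when $\psi^{-1}(w)-Rw\in\R\phi$. This says that $u=\psi^{-1}(w)$ solves $(\cL-\la)u=\psi(u)$, that is, $\cL u=g(u)$. If $|w_j|_2=1$ and $\nabla D(w_j)\to0$, then $\psi^{-1}(w_j)=Rw_j+s_j\phi+o(1)$ with $s_j$ bounded. Since $R$ is compact, a subsequence of $w_j$ converges to a non-zero critical point. The last assertion holds because $\nabla D$ maps $Y\cap Z$ into itself.

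(c) For large $j$ the first eigenvalue of $\cL_j$ is simple, and the first eigenpairs converge, after a choice of signs. There are rotations $O_j\to I$ of $L^2$ which take $\phi$ to the first eigenfunction of $\cL_j$. Then $D_j\circ O_j\to D$ in $\Q(Y)$, and we apply (a), (b) and Lemma~\ref{isotopy.lem}.
\end{proof}

\section{Finite networks}\label{network.sec}

\subsection{Removal of critical points}

We use two theorems of differential topology. Smale's theorem \cite[\S9, Proposition A]{MIL} states that a compact contractible smooth manifold of dimension at least $6$, with simply connected boundary, is diffeomorphic to a disc. The disc theorem \cite[Chapter 8, \S3]{HIR} implies that any smoothly embedded closed disc of codimension zero in a sphere is ambient isotopic to a hemisphere.

\begin{lemma}\label{remove.lem}
Let $F\in\Q(\R^m\times\R^d)$, with $d\ge7$. Suppose that $F(y,\cdot)$ is strictly convex with its minimum at $0$, for each $y$. Suppose also that $F(\cdot,0)$ is regular and that $\{F(\cdot,0)<0\}$ is contractible. Then there are vectors $e_1,\dots,e_k\in\R^{m+d}$, and smooth functions $\rho_j:\R\to\R$ with $\rho_j'$ and $\rho_j''$ bounded, such that
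\begin{equation}\label{ridge.eq}
\inf_{x\in\R^{m+d}}\Bigl|\nabla F(x)+\sum_{j=1}^k\rho_j'(e_j\cdot x)e_j\Bigr|>0 .
\end{equation}
\end{lemma}

\begin{proof}
Call a regular $G\in\Q(\R^{m+d})$ \emph{removable} if $G+\Xi$ has no critical point, for some $\Xi$ which is the sum of a linear function and a compactly supported $C^1$ function. This property is locally constant. Indeed, let $G_1,G_2$ be sufficiently close to a regular function, and let $G_1+\Xi$ have no critical point. The function $G_2+\zeta(|x|/r)(G_1-G_2)+\Xi$ equals $G_1+\Xi$ for $|x|\le r/2$. For $|x|\ge r/2$ its gradient has length at least $c|x|-C$, with $c>0$ and $C$ independent of $r$. So it has no critical point when $r$ is large.

The function $G_*(x)=x_1|x|$ is regular, and it is removable because $\partial_1(G_*+x_1)\ge1$. We will join $F$ to $G_*$ through regular functions.

The segment from $F$ to $F(y,0)+|z|^2$ consists of regular functions, since strict convexity forces $z=0$ at a critical point. By Lemma~\ref{isotopy.lem}, we may then pass to $G=F_0(y)+|z|^2$, where $F_0$ is regular and smooth off the origin, and $\{F_0<0\}$ is contractible. Let $W=\{G\le0\}\cap\mathbb S^{m+d-1}$. This is a compact smooth manifold with boundary, of dimension at least $7$, and
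$$
W\cong\{(y,z):|y|=1,\ |z|^2\le-F_0(y)\}.
$$
It deformation retracts onto $W_0=\{F_0\le0\}\cap\mathbb S^{m-1}$, which is contractible. In $\partial W$, the set $\{z=0\}$ is empty or a submanifold of codimension $d$. Its complement is $\operatorname{int}W_0\times\mathbb S^{d-1}$, which is simply connected. By general position, $\partial W$ is simply connected.

Hence $W$ is a disc, and there are diffeomorphisms $\Theta_t$ of the sphere, with $\Theta_0$ the identity, such that $\Theta_1$ maps the hemisphere $\{x_1\le0\}$ onto $W$. The functions $|x|^2G(\Theta_t(x/|x|))$ form a path of regular functions. The last of them, like $G_*$, has the sign of $x_1$ and has a positive $x_1$-derivative where $x_1=0$, $x\ne0$. So the segment joining it to $G_*$ also consists of regular functions.

Thus $F$ is removable. Since $|\nabla F(x)|\ge c|x|$, the gradient of $F+\Xi$ is bounded away from zero. This remains true if the compactly supported part of $\Xi$ is made periodic, with a large period in each variable. Approximating that periodic function in $C^1$ by a trigonometric polynomial gives \eqref{ridge.eq}.
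\end{proof}

\subsection{Deformation of networks}

Let $A$ be a positive definite $n\times n$ matrix with negative off-diagonal entries. A \emph{network} over $A$ is a function of $y\in\R^{n'}$, $n'\ge n$, of the form
\begin{equation}\label{network.eq}
E(y)=\frac12A\xi\cdot\xi+\frac12\sum_{i<j}\kappa_{ij}(y_i-y_j)^2-\frac12\sum_i\bigl(\alpha_i(y_i^+)^2+\beta_i(y_i^-)^2\bigr),
\end{equation}
where $\xi=(y_1,\dots,y_n)$, $\kappa_{ij}\ge0$ and $\alpha_i,\beta_i\in\R$. Equivalently, $E-\frac12A\xi\cdot\xi$ is a sum of homogeneous functions of single variables and of products $y_iy_j$, $i\ne j$, with non-positive coefficients. This sign condition reflects the maximum principle, and it is the constraint that the next construction has to respect.

Given $\nu>0$, we regard $\cL=\nu^{-1}A$ as an operator of the kind in Section~\ref{dual.sec}, acting on functions which are constant on $n$ sets of measure $\nu$. By the Perron--Frobenius theorem, its first eigenvalue $\la$ is simple and has an eigenvector $\phi\in\R^n$ with positive entries.

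\begin{prop}\label{network.prop}
Suppose that $\la<\min\{a,b\}$, that $(\cL,a,b)$ is non-resonant, and that $\K(\cL,a,b)$ is contractible. There is a continuous path $E_t$, $t\in[0,2]$, of regular networks over $A$, with the following properties.
\begin{enumerate}
\item[(a)] At $t=0$ we have $\kappa_{ij}=0$, $(\alpha_i,\beta_i)=\nu(a,b)$ for $i\le n$, and $\alpha_i,\beta_i<0$ for $i>n$.
\item[(b)] $E_2(y)+\sum_iP_i(y_i)$ has no critical point, for some smooth functions $P_i$ with bounded first derivatives.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S=\cL-\la$. For $w=(w_{il})\in\R^{n\times8}$ let $\bar w_i=\frac18\sum_lw_{il}$, and define
$$
\widehat Y=\{w:\phi\cdot\bar w=0\},\qquad
F(w)=\frac18\sum_{i,l}\Psi^*(w_{il})-\frac12R\bar w\cdot\bar w\quad(w\in\widehat Y).
$$
The space $\widehat Y$ is the orthogonal sum of two subspaces. In the first, $w_{il}$ is independent of $l$, and $F$ restricts to $\nu^{-1}D$ on $Y\cap Z$. The second is $\{\bar w=0\}$, of dimension $7n$. Along it $F$ is strictly convex, with its minimum at $0$ by Jensen's inequality. By Lemmas~\ref{dual.lem} and~\ref{remove.lem}, there are $e_1,\dots,e_k\in\widehat Y$ and functions $\rho_j$ such that \eqref{ridge.eq} holds on $\widehat Y$.

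The space $\widehat Y$ has a normal vector with positive entries. Adding a large multiple of it to $e_j$, we obtain a vector $v_j$ with positive entries such that $v_j\cdot w=e_j\cdot w$ on $\widehat Y$. The variables of our networks are $y=(\xi,w,z)$, with $z\in\R^k$. For $t\in[0,1]$, and constants $\Lambda,\Lambda'>0$, define
\begin{align*}
\nu^{-1}E_t&=\frac12S\xi\cdot\xi-(1-t^2)\sum_i\Psi(\xi_i)-t\,\xi\cdot\bar w+\frac18\sum_{i,l}\Psi^*(w_{il})+\frac\Lambda2|z|^2,\\
\nu^{-1}E_{1+t}&=\frac12S\xi\cdot\xi-\xi\cdot\bar w+\frac18\sum_{i,l}\Psi^*(w_{il})
+\frac\Lambda2\sum_j(z_j-t\,v_j\cdot w)^2-\frac{\Lambda't^2}2(\phi\cdot\bar w)^2 .
\end{align*}
Given $\Lambda$, we take $\Lambda'$ so large that every product of two different entries of $w$ has a non-positive coefficient. These functions are then networks over $A$, and (a) holds.

At a critical point of $E_t$, $t\le1$, we have $z=0$ and $w_{il}=t\psi(\xi_i)$. Hence $S\xi=\psi(\xi)$, and so $y=0$. At a critical point of $E_{1+t}$ we have $z_j=tv_j\cdot w$ and $S\xi=\bar w$. The latter equation forces $\phi\cdot\bar w=0$. So the last two terms of $E_{1+t}$ have zero gradient, and $(\xi,w,0)$ is a critical point of $E_1$. Again $y=0$.

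Finally, consider a critical point of $E_2+\nu\sum_j\rho_j(z_j)$. Once more $S\xi=\bar w$, so that $w\in\widehat Y$ and $\xi-R\bar w\in\R\phi$. Differentiating in $z$, and in $w$ along $\widehat Y$, gives
$$
\Lambda(z_j-e_j\cdot w)=-\rho_j'(z_j),\qquad \nabla F(w)+\sum_j\rho_j'(z_j)e_j=0 .
$$
Since $\rho_j'$ and $\rho_j''$ are bounded, this contradicts \eqref{ridge.eq} when $\Lambda$ is large. This proves (b).
\end{proof}

\subsection{Networks inside $\Om$}\label{wires.sec}

Let $N\ge3$. We reproduce the couplings $\kappa_{ij}$ by thin, highly conducting wires. The idea of realising a graph in this way goes back to Colin de Verdi\`ere \cite{CDV} and to Camar-Eddine and Seppecher \cite{CS}.

Let $B_1,\dots,B_n$ be open balls whose closures are disjoint and lie in $\Om$. Their \emph{capacity matrix} $A$ is given by
$$
A\xi\cdot\xi=\min\{\|u\|^2:u\in H,\ u=\xi_i\text{ on }B_i\}.
$$
It is positive definite. The minimisers are bounded, by the maximum principle. The minimiser for the $j$th basis vector is positive and harmonic outside the closed balls, and $-A_{ij}$ is its flux out of $B_i$. So $A_{ij}<0$ for $i\ne j$, by Hopf's lemma.

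Given $n'\ge n$, choose distinct points $x_i\in\Om$, $n<i\le n'$, outside the closed balls. Call the closed balls and these points \emph{nodes}. Join each pair of nodes by a simple polygonal arc in $\Om$. As $N\ge3$, we can arrange that, apart from their end points, the arcs avoid the nodes and each other. Let $\Gamma$ be their union. On the arc joining $i$ to $j$, choose a closed segment $I_{ij}$ containing no vertex. Delete the relative interiors of these segments from $\Gamma$, and let $\Gamma_i$ be the part which remains attached to node $i$.

For small $\ep>0$, let $B_i$ be the ball of radius $\ep$ about $x_i$ when $i>n$, and put
$$
U_i=B_i\cup\{x:\dist(x,\Gamma_i)<\ep\},\qquad U=\bigcup_iU_i .
$$
The sets $U_i$ are open and connected, with disjoint closures. Let $K_{ij}$ be the cylinder with axis $I_{ij}$ and radius $\ep/2$. Its two ends lie in $U_i$ and $U_j$. For $\kappa=(\kappa_{ij})$, with $\kappa_{ij}\ge0$, define
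$$
\sigma^\ep_\kappa=1+\sum_{i<j}\kappa_{ij}\frac{|I_{ij}|^2}{|K_{ij}|}\chi_{K_{ij}},
$$
$$
A^\ep(\kappa)y\cdot y=\min\Bigl\{\int_\Om\sigma^\ep_\kappa|\nabla u|^2:u\in H,\ u=y_i\text{ on }U_i\Bigr\}.
$$
Let $V^\ep$ consist of the $u\in H$ which are constant on $U_i$ for $i\le n$ and vanish on $U_i$ for $i>n$.

\begin{lemma}\label{wires.lem}
As $\ep\to0$:
\begin{enumerate}
\item[(a)] $A^\ep(\kappa)y\cdot y\to A\xi\cdot\xi+\sum_{i<j}\kappa_{ij}(y_i-y_j)^2$, uniformly for bounded $\kappa$ and $y$;
\item[(b)] $\dist(u,V^\ep)\to0$ for every $u\in H\cap L^\infty$ which is constant on each of $B_1,\dots,B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in H\cap L^\infty$ equal $y_i$ on $B_i$ for $i\le n$, let the remaining $y_i$ be arbitrary, and let $\theta>0$. Choose a Lipschitz function $\tau$, compactly supported in $\Om$, which equals $y_i$ near node $i$ and near $\Gamma_i$, and satisfies $|\nabla\tau|\le(1+\theta)|y_i-y_j|/|I_{ij}|$ near $I_{ij}$. Since $N\ge3$, the set $\Gamma$ has zero capacity. So there are $\eta_l\in C_c^\infty(\Om)$ with $0\le\eta_l\le1$, $\eta_l=1$ near $\Gamma$, and $\|\eta_l\|\to0$. The functions $u_l=u+\eta_l(\tau-u)$ converge to $u$ in $H$. For fixed $l$ and small $\ep$, we have $u_l=y_i$ on $U_i$ and $u_l=\tau$ on $K_{ij}$.

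Taking $y_i=0$ for $i>n$ proves (b). Taking $u$ to be the minimiser for $A\xi\cdot\xi$ gives the upper bound in (a) for each $y$, uniformly for bounded $\kappa$. For the lower bound, if $v=y_i$ on each $U_i$ then $\|v\|^2\ge A\xi\cdot\xi$. The Cauchy--Schwarz inequality on lines parallel to $I_{ij}$ also gives
$$
\int_{K_{ij}}|\nabla v|^2\ge|K_{ij}|\,|I_{ij}|^{-2}(y_i-y_j)^2 .
$$
So the difference of the two sides in (a) is a non-negative quadratic form, and it tends to zero on each basis vector.
\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sec}

\subsection{Part (A)}

The function $f(s)-g(s)+h(x)$ is sublinear. So it is enough to show that $\K$ is contractible whenever $(1,a,b)$ is obstructed. Let $p$ be simple, and suppose that $-\Delta u=g(u)+p(x,u)$ has no solution. Put
$$
J_p(u)=J(u)-\int_\Om\int_0^{u(x)}p(x,s)\,ds\,dx .
$$
Then $|J_p-J|\le C_0$, for some constant $C_0$.

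We use an order-preserving gradient flow, as in \cite{HOF}. Choose $\Lambda\ge0$ so that $g(s)+p(x,s)+\Lambda s$ is non-decreasing in $s$, and give $H$ the inner product $\int\nabla u\cdot\nabla v+\Lambda uv$. Then $\nabla J_p(u)=u-G(u)$, where
$$
G(u)=(-\Delta+\Lambda)^{-1}\bigl(g(u)+p(x,u)+\Lambda u\bigr)
$$
is globally Lipschitz and order-preserving. By Lemma~\ref{compact.lem}(a), a sequence on which $\nabla J_p\to0$ would be bounded, and would accumulate at a solution. So the norm of $\nabla J_p$ is bounded below by some $c>0$, and the flow $\Phi_t$ of $-\nabla J_p$ satisfies
$$
J_p(\Phi_tu)\le J_p(u)-c^2t,\qquad
\Phi_tu=e^{-t}u+\int_0^te^{\tau-t}G(\Phi_\tau u)\,d\tau\qquad(t\ge0).
$$
Picard iteration in the second formula shows that $\Phi_t$ preserves order. The same formula then gives $\Phi_tv-\Phi_tu\ge e^{-t}(v-u)$ for $v\ge u$.

By \eqref{ell.eq}, the function $s\mapsto\ell(\Phi_t(u+s\phi))$ increases at a rate of at least $\mu e^{-t}$. It therefore has a unique zero $s(t,u)$, which is continuous in $(t,u)$. Define $\Theta_t:\M\to\M$ by
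$$
\Theta_tu=\Phi_t\bigl(u+s(t,u)\phi\bigr).
$$
Then $\Theta_0$ is the identity. Since $J(u+s\phi)\le J(u)$ for $u\in\M$,
\begin{equation}\label{decrease.eq}
J(\Theta_tu)\le J(u)+2C_0-c^2t,\qquad u\in\M,\ t\ge0 .
\end{equation}

Fix $t_0>2C_0/c^2$. By \eqref{decrease.eq}, $\Theta_{t_0}0\in\K$, and we now contract $\K$ to this point. First move each $u\in\K$ along its ray to the point $u'$ at which $J(u')=-2C_0-1$. Next follow $\Theta_tu'$, for $0\le t\le t_0$. Finally follow $\Theta_{t_0}(\tau u')$ as $\tau$ decreases from $1$ to $0$. All three homotopies stay in $\K$, by homogeneity and \eqref{decrease.eq}. This proves part (A).

\subsection{Part (B)}

Suppose that $N\ge3$ and that $\K(a,b)$ is contractible. We first show that $(1,a,b)$ is obstructed. We then convert the resulting $x$-dependent perturbation into one of the form in \eqref{orig.eq}.

\medskip\noindent\emph{Step 1. Discretisation.}
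For small $\delta>0$, let $Q_1,\dots,Q_n$ be the open cubes of a grid of side $\delta$ whose closures lie in $\Om$. Let $B_i$ be the ball of radius $\delta^{1+1/N}$ concentric with $Q_i$, and let $A$ be the capacity matrix of these balls. Writing $u_B$ for the mean of $u$ over $B$, put
$$
m_\delta=\sum_i\frac{|Q_i|}{|B_i|}\chi_{B_i},\qquad P_\delta u=\sum_iu_{B_i}\chi_{Q_i}.
$$
We have $m_\delta\le C/\delta$. So Poincar\'e's inequality on $Q_i$, and then Jensen's inequality, give
$$
\int_{Q_i}(1+m_\delta)|u-u_{Q_i}|^2+|Q_i|\,|u_{B_i}-u_{Q_i}|^2\le C\delta\int_{Q_i}|\nabla u|^2 .
$$
The measure of $\Om\setminus\bigcup Q_i$ tends to zero. Using Sobolev's inequality on that set, we obtain
\begin{equation}\label{lump1.eq}
\int_\Om(1+m_\delta)|u-P_\delta u|^2\le o(1)\|u\|^2,
\end{equation}
where $o(1)\to0$ as $\delta\to0$, independently of $u$. Since $g$ is Lipschitz and $\int(m_\delta-1)g(P_\delta u)P_\delta v=0$, it follows that
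\begin{equation}\label{lump2.eq}
\Bigl|\int_\Om(m_\delta-1)g(u)v\Bigr|\le o(1)\|u\|\,\|v\| .
\end{equation}

Let $H_\delta$ consist of the functions in $H$ which are constant on each $B_i$. Every $v\in C_c^\infty(\Om)$ is the limit in $H$ of bounded functions $v_\delta\in H_\delta$. To see this, replace $v$ on $B_i$ by its value at the centre, using a cut-off supported in the ball of twice the radius. This changes $\nabla v$ by a bounded amount on a set of measure $O(\delta)$. So the orthogonal projections $\Pi_\delta:H\to H_\delta$ converge strongly to the identity.

Let $\cL_\delta=\delta^{-N}A$, acting on the span of the functions $\chi_{Q_i}$. Regarding $P_\delta$ as a map $H\to L^2$, the inverse of $\cL_\delta$ is $T_\delta=P_\delta\Pi_\delta P_\delta^*$. By \eqref{lump1.eq}, $P_\delta$ converges in norm to the compact embedding $\iota:H\to L^2$. Hence $T_\delta\to\iota\iota^*=(-\Delta)^{-1}$ in norm. By Lemma~\ref{dual.lem}(c), the hypotheses of Proposition~\ref{network.prop} hold for small $\delta$, with $\nu=\delta^N$.

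Fix a sequence $(\varphi_j)$ in $C_c^\infty(\Om)$ which is dense in $H$. Call a subspace $V\subset H$ \emph{$r$-dense} if $\dist(\varphi_j,V)<1/r$ for all $j\le r$.

\begin{lemma}\label{dense.lem}
There is $r\ge1$ with the following property. If $\delta<1/r$, $V$ is $r$-dense and $m=1-t+tm_\delta$ with $t\in[0,1]$, then only $u=0$ satisfies
\begin{equation}\label{sandwich.eq}
\|u\|^2\le\int_\Om m\,g(u)u,\qquad \int_\Om\nabla u\cdot\nabla v=\int_\Om m\,g(u)v\quad\text{for all }v\in V .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_r$, with $\|u_r\|=1$ and $r\to\infty$. We may assume that $u_r\to u$ weakly in $H$ and strongly in $L^2$. By \eqref{lump2.eq} and the inequality in \eqref{sandwich.eq}, $1\le\int g(u)u$, so $u\ne0$. Each $\varphi_j$ is a strong limit of admissible test functions, so $u$ solves \eqref{fuc.eq}. This contradicts $(a,b)\notin\Sigma_F$.
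\end{proof}

Fix this $r$. Then fix $\delta<1/r$ so small that Proposition~\ref{network.prop} applies, and that each $\varphi_j$, $j\le r$, is at distance less than $1/r$ from a bounded element of $H_\delta$.

\medskip\noindent\emph{Step 2. The triple $(1,a,b)$ is obstructed.}
Let $E_t$ and $P_i$ be given by Proposition~\ref{network.prop}, and let $\kappa(t)$, $\alpha_i(t)$, $\beta_i(t)$ be the coefficients of $E_t$. Carry out the construction of Section~\ref{wires.sec}. Let $E_t^\ep$ be obtained from $E_t$ by replacing the first two terms of \eqref{network.eq} by $\frac12A^\ep(\kappa(t))y\cdot y$. For some $c>0$ we have
$$
|\nabla E_t(y)|\ge c|y|,\qquad \Bigl|\nabla\Bigl(E_2+\sum_iP_i\Bigr)(y)\Bigr|\ge c(1+|y|).
$$
So, by Lemma~\ref{wires.lem}, we can fix $\ep$ such that every $E_t^\ep$ is regular, $E_2^\ep+\sum_iP_i$ has no critical point, and $V^\ep$ is $r$-dense. For $M>0$, put
$$
\bc_t=\Bigl(\sigma^\ep_{\kappa(t)}+M\chi_U,\ \sum_i\alpha_i(t)\frac{\chi_{B_i}}{|B_i|},\ \sum_i\beta_i(t)\frac{\chi_{B_i}}{|B_i|}\Bigr),\qquad
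p(x,s)=-\sum_iP_i'(s)\frac{\chi_{B_i}(x)}{|B_i|}.
$$
We claim that, for large $M$, every $\bc_t$ is non-resonant and $L_{\bc_2}u=p(x,u)$ has no solution.

Suppose that there are non-trivial solutions $u_M$ of $L_{\bc_{t_M}}u=0$, with $M\to\infty$ and $t_M\to t$. Let $n_M$ be the norm of $u_M$ in $L^2(\bigcup B_i)$. Testing with $u_M$ gives
$$
\|u_M\|^2+M\int_U|\nabla u_M|^2\le Cn_M^2,
$$
so we may assume that $n_M=1$. A subsequence converges weakly to a function $u$ which equals a constant $y_i$ on each $U_i$, with $y\ne0$. Test the equation with any $v\in H$ which equals a constant $v_i$ on each $U_i$. The term containing $M$ disappears, and in the limit
$$
\int_\Om\sigma^\ep_{\kappa(t)}\nabla u\cdot\nabla v=\sum_i\bigl(\alpha_i(t)y_i^+-\beta_i(t)y_i^-\bigr)v_i .
$$
Taking all $v_i=0$ shows that $u$ is the minimiser defining $A^\ep(\kappa(t))y\cdot y$. The identity therefore says that $y$ is a critical point of $E_t^\ep$, which is a contradiction.

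For solutions of $L_{\bc_2}u=p(x,u)$, the same estimate holds with $n_M^2+1$ in place of $n_M^2$. If $n_M$ stays bounded, the same limit gives a critical point of $E_2^\ep+\sum_iP_i$. If not, dividing by $n_M$ gives a non-zero critical point of $E_2^\ep$. This proves the claim, and we fix such an $M$.

Now join $(1,a,b)$ to $(1,am_\delta,bm_\delta)$, and this to $\bc_0$, by line segments. Consider a triple on either segment. By Proposition~\ref{network.prop}(a), it differs from a triple $(1,am,bm)$, with $m$ as in Lemma~\ref{dense.lem}, in two ways only. A non-negative multiple of $\chi_U$ is added to $\sigma$, and non-positive terms supported in the balls $B_i$, $i>n$, are added to $\alpha$ and $\beta$. These additions have the favourable sign when the equation is tested with $u$, and they vanish when it is tested with $v\in V^\ep$. So any solution of the homogeneous equation satisfies \eqref{sandwich.eq} with $V=V^\ep$, and is trivial.

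We have joined $(1,a,b)$ to the obstructed triple $\bc_2$ through non-resonant triples. By Proposition~\ref{path.prop}, $(1,a,b)$ is obstructed.

\medskip\noindent\emph{Step 3. Removal of the $x$-dependence.}
Let $\F_0$ be the set of $f\in\F(a,b)$ for which (B)(a) holds. It is open, by Lemma~\ref{compact.lem}(b). To prove that it is dense, we approximate a given $f_0\in g+C_c^\infty(\R)$ by elements of $\F_0$.

By Step 2 there is a simple function $p=\sum_{k=1}^{k_0}\chi_{\Om_k}p_k$ for which $-\Delta v=g(v)+p(x,v)$ has no solution. As $\varrho\to\infty$, $f_0(\varrho s)/\varrho\to g(s)$ uniformly. By Lemma~\ref{compact.lem}(b), after replacing $p$ by $\varrho p(x,s/\varrho)$ with $\varrho$ large, the equation $-\Delta v=f_0(v)+p(x,v)$ has no solution. By the same lemma there is $\ep_1>0$ such that $-\Delta v=\bar f(x,v)$ has no solution for any Carath\'eodory function $\bar f$ with
\begin{equation}\label{close.eq}
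|\bar f(x,s)-f_0(s)-p(x,s)|\le\ep_1(1+|s|).
\end{equation}

We store the functions $p_k$ in widely separated parts of the graph of $f$, and use $h$ to select among them. For $\theta\in(0,1)$ and $\tau>0$, put
$$
f(s)=f_0(s)+\theta^{-1}\sum_kp_k(s-k\tau),\qquad c(x)=\theta\sum_kf_0(k\tau)\chi_{\Om_k}(x),
$$
$$
\bar f(x,s)=(1-\theta)f(s)+\theta f(s+k\tau)-c(x)\quad\text{for }x\in\Om_k .
$$
For $x\in\Om_k$, the difference $\bar f-f_0-p$ equals
$$
\theta\bigl(f_0(s+k\tau)-f_0(k\tau)-f_0(s)\bigr)+\frac{1-\theta}\theta\sum_lp_l(s-l\tau)+\sum_{l\ne k}p_l\bigl(s+(k-l)\tau\bigr).
$$
Since $f_0$ is Lipschitz, we can fix $\theta$ so that the first term is at most $\frac12\ep_1(1+|s|)$ in modulus, for all $\tau$. The other terms are bounded independently of $\tau$, and they vanish for $|s|\le\tau-C$. So \eqref{close.eq} holds for large $\tau$. Also, $f\to f_0$ in $\F(a,b)$ as $\tau\to\infty$. It remains to show that $f\in\F_0$ for each large $\tau$.

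Choose sets $G_j\subset\Om$ with $\chi_{G_j}\to\theta$ weak$^*$ in $L^\infty$, and let $\widetilde w_j=\chi_{G_j}\sum_kk\tau\chi_{\Om_k}$. Choose $w_j,c_j\in C_c^\infty(\Om)$ with $w_j-\widetilde w_j\to0$ and $c_j\to c$ in $L^2$, and put $h_j=-\Delta w_j-c_j$. Suppose that \eqref{orig.eq}, with $h=h_j$, has a solution $u_j$ for every $j$. Then $v_j=u_j-w_j$ satisfies
$$
-\Delta v_j=f(v_j+w_j)-c_j .
$$
The right-hand side differs from $g(v_j)$ by a bounded sequence in $L^2$. By Lemma~\ref{compact.lem}(a), we may assume that $v_j\to v$ weakly in $H$ and strongly in $L^2$. As $f$ is Lipschitz, $f(v_j+w_j)-f(v+\widetilde w_j)\to0$ in $L^2$. On $\Om_k$,
$$
f(v+\widetilde w_j)=(1-\chi_{G_j})f(v)+\chi_{G_j}f(v+k\tau).
$$
Passing to the weak limit gives $-\Delta v=\bar f(x,v)$, which is impossible. So some $h_j$ admits no solution. This proves (B)(a).

\medskip\noindent\emph{Step 4. Two solutions.}
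Let $f\in\F_0$ and $T=(-\Delta)^{-1}$. With $u=Tw$, equation \eqref{orig.eq} becomes $w-f(Tw)=h$. The left-hand side is a compact perturbation of the identity on $L^2$, and its range is closed, by Lemma~\ref{compact.lem}(a). If it were injective, Schauder's invariance of domain theorem would show that the range is also open, and hence is all of $L^2$. This contradicts (B)(a). So (B)(b) holds, and Theorem~\ref{main.thm} is proved.\qed

\section{Proof of Corollary \ref{groups.cor} and Theorem \ref{universal.thm}}\label{proof2.sec}

\subsection{Critical groups}

Let $F(y,s)$ be continuous on the product of a Hilbert space and $\R$, and uniformly concave in $s$. Let $s(y)$ be the point at which $F(y,\cdot)$ takes its maximum $\widetilde F(y)$. Then $\{F<0\}$ is the union of the two open sets
$$
\{F<0,\ \pm(s-s(y))>0\}\cup\bigl(\{\widetilde F<0\}\times\R\bigr).
$$
Each of them has non-empty intervals as its fibres over $y$, and retracts onto a continuous graph, so it is contractible. Their intersection is $\{\widetilde F<0\}\times\R$. By the Mayer--Vietoris and van Kampen theorems,
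\begin{equation}\label{susp.eq}
\widetilde H_q(\{F<0\})\cong\widetilde H_{q-1}(\{\widetilde F<0\}),
\end{equation}
and $\{F<0\}$ is simply connected if $\{\widetilde F<0\}$ is non-empty and path-connected.

The cone $J^0$ is contractible, and the gradient flow shows that $J^0\setminus\{0\}\simeq\{J<0\}$. So $C_q(J,0)\cong\widetilde H_{q-1}(\{J<0\})$. Applying \eqref{susp.eq} to $J$, in the direction $\phi$, gives \eqref{groups.eq}. In particular, $\K$ is not contractible if some critical group is non-zero.

Conversely, let $a,b>\la_2$, and suppose that all the critical groups vanish. Then $\K=\{\widetilde J<0\}$ is acyclic. Let $\phi_2$ be a second eigenfunction. As $J$ is uniformly concave on translates of the span of $\phi$ and $\phi_2$, the function $\widetilde J$ is uniformly concave in the direction $\phi_2$. By \eqref{susp.eq}, the set where $\max_s\widetilde J(\cdot+s\phi_2)<0$ is acyclic, hence non-empty and path-connected. So $\K$ is simply connected. An open subset of a Hilbert space has the homotopy type of a CW complex, so $\K$ is contractible by the theorems of Hurewicz and Whitehead. Corollary~\ref{groups.cor} now follows from Theorem~\ref{main.thm}.\qed

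\subsection{Prescribing the cone}

We realise $X$ successively by a homogeneous function, a matrix, a potential and a domain.

\medskip\noindent\emph{Step 1. A function.}
Embed $X$ in an open hemisphere of $\mathbb S^{m-1}$, for some $m\ge3$, with a smooth compact neighbourhood $W\simeq X$ in that hemisphere. Choose a smooth $\omega_0\le0$, supported in the hemisphere, such that $-1$ is a regular value and $\{\omega_0\le-1\}=W$. The odd function $\omega(y)=\omega_0(y)-\omega_0(-y)$ has the same two properties.

We approximate $\omega$ in $C^1$ by sums of functions $(e\cdot y)|e\cdot y|$. By the Funk--Hecke and Rodrigues formulae, integration against this kernel multiplies a spherical harmonic of degree $l$ by a non-zero multiple of
$$
\int_{-1}^1t|t|\,\frac{d^l}{dt^l}(1-t^2)^{l+(m-3)/2}\,dt .
$$
This is non-zero for $l=1$. For odd $l\ge3$, three integrations by parts turn it into a non-zero multiple of the coefficient of $t^{l-3}$ in $(1-t^2)^{l+(m-3)/2}$, which is not zero. So each odd harmonic is a $C^1$ limit of Riemann sums, and real coefficients can be absorbed into the vectors $e$. By Lemma~\ref{isotopy.lem}, there are $e_1,\dots,e_n\in\R^m$ such that
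$$
F(y)=|y|^2+\sum_{j=1}^n(e_j\cdot y)|e_j\cdot y|
$$
is regular and $\{F<0\}\simeq X$. Appending a pair $e,-e$ to the list does not change $F$. So we may assume that the $e_j$ span $\R^m$, and that $\sum_j\phi_je_j=0$ for some $\phi\in\R^n$ with positive entries.

\medskip\noindent\emph{Step 2. A matrix.}
The map $y\mapsto\xi=(e_j\cdot y)_j$ identifies $\R^m$ with a subspace $Y_1$ of $\R^n$ orthogonal to $\phi$. Decompose $\R^n$ orthogonally as $Y_1\oplus Y_2\oplus\R\phi$. Let $\A$ be the symmetric matrix preserving these subspaces which satisfies $\frac12\A\xi\cdot\xi=|y|^2$ on $Y_1$, equals $\Lambda$ on $Y_2$, and equals $-\Lambda'$ on $\R\phi$, where $\Lambda'\ge\Lambda$. With $(a,b)=(-2,2)$, the energy is
$$
J(\xi)=\tfrac12\A\xi\cdot\xi+\sum_j\xi_j|\xi_j| .
$$
For large $\Lambda$ it is uniformly convex along $Y_2$ and uniformly concave along $\phi$. For each $\xi\in Y_1$, it therefore has a unique saddle point $\xi+\xi'$ on $\xi+(Y_2\oplus\R\phi)$. This point is Lipschitz in $\xi$, and $|\xi'|\le C|\xi|/\Lambda$.

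The gradient of the saddle value $\widehat F(\xi)$ is the $Y_1$-component of $\nabla J(\xi+\xi')$. Hence $\widehat F\to F$ in $\Q(Y_1)$ as $\Lambda\to\infty$, uniformly in $\Lambda'\ge\Lambda$. Critical points of $J$ correspond to those of $\widehat F$, and convexity along $Y_2$ gives $\{\widetilde J<0\}\simeq\{\widehat F<0\}$. So, for large $\Lambda$, $(\A,-2,2)$ is non-resonant and its cone is homotopy equivalent to $X$. We take $\Lambda'$ so large that the off-diagonal entries of $\A$ are negative.

\medskip\noindent\emph{Step 3. A potential.}
Let $\Om$ be a ball, and let $B_1,\dots,B_n$ be congruent balls in $\Om$ as in Section~\ref{wires.sec}, with $n'=n$ and capacity matrix $A$. Choosing first $\mu_1$ and then $\mu_2$ large, we can write
$$
(\mu_1\A+\mu_2)\xi\cdot\xi=A\xi\cdot\xi+\sum_{i<j}\kappa_{ij}(\xi_i-\xi_j)^2+\sum_id_i\xi_i^2,\qquad \kappa_{ij},d_i\ge0 .
$$
Let $\cL=|B_1|^{-1}(\mu_1\A+\mu_2)$, acting on the span of the functions $\chi_{B_i}$, and transform $(a,b)$ by the same affine map. Let $G_\sigma$ be the inverse of the operator in $L^2$ associated with the form
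$$
\int_\Om\sigma|\nabla u|^2+\sum_i\frac{d_i}{|B_i|}\int_{B_i}u^2,\qquad u\in H,
$$
and put $T_{\sigma,M}=M^{-1}\sigma^{1/2}G_\sigma\sigma^{1/2}$.

Take $\sigma=\sigma_\kappa^\ep+M\chi_U$, and let $M\to\infty$. Then $(\sigma/M)^{1/2}\to\chi_U$ uniformly. As in Step 2 of the proof of part (B), weakly convergent right-hand sides give solutions which converge in $L^2$ to the solution for the form restricted to functions constant on each $U_i$. Hence $T_{\sigma,M}$ converges in norm to the operator with kernel
$$
\sum_{i,j}\bigl[(A^\ep(\kappa)+\operatorname{diag}(d_i))^{-1}\bigr]_{ij}\,\chi_{U_i}(x)\chi_{U_j}(x').
$$
By Lemma~\ref{wires.lem}(a), this converges in norm to $\cL^{-1}$ as $\ep\to0$. For fixed $\ep$ and $M$, mollifying $\sigma$ on a small scale changes $T_{\sigma,M}$ arbitrarily little in norm. Indeed, the mollifications converge boundedly a.e., their operators $G$ converge in norm, and $G_\sigma$ is compact.

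For smooth $\sigma$, \eqref{liouville.eq} shows that $T_{\sigma,M}$ is the inverse of $M(-\Delta+V)$, for some $V\in L^\infty(\Om)$. Apply Lemma~\ref{dual.lem}(c), and make a further affine change. We obtain a bounded potential $V\ge1$, and numbers $a,b$ above the first eigenvalue of $-\Delta+V$, such that $(-\Delta+V,a,b)$ is non-resonant and has its cone homotopy equivalent to $X$.

\medskip\noindent\emph{Step 4. A domain.}
By a theorem of Dal Maso and Malusa \cite{DM}, there are domains $\Om^{j}$, each obtained by removing finitely many disjoint closed balls from the interior of $\Om$, with the following property. For each $w\in L^2(\Om)$, the solutions of $-\Delta u=w$ in $H^1_0(\Om^j)$, extended by zero, converge in $L^2(\Om)$ to $(-\Delta+V)^{-1}w$. The solution operators are self-adjoint and map the unit ball of $L^2(\Om)$ into a fixed compact set, so they converge in norm. By Lemma~\ref{dual.lem}(c), the domain $\Om^j$ has the required properties for large $j$. This proves Theorem~\ref{universal.thm}.\qed

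\end{document}
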